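\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Weierstrass preparation and complete faithfulness]{Short proofs of noncommutative Weierstrass preparation and of complete faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Venjakob. The Weierstrass division and preparation theorems for skew power series over a complete local ring are obtained by inverting one operator. For $G=H\rtimes\Gamma\cong\zp\rtimes\zp$ non-abelian, every $\La(G)$-module which is finitely generated over $\La(H)$ is completely faithful and cyclic modulo pseudo-null modules. We deduce this from the Cayley--Hamilton theorem, without dimension theory or the theory of maximal orders.
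\end{abstract}

\maketitle

\section{Introduction}

Over a commutative Iwasawa algebra, a finitely generated torsion module is killed by a non-zero element. Coates, Schneider and Sujatha \cite{css} extended much of the structure theory of such modules to noncommutative Iwasawa algebras, and Venjakob \cite{ven} showed that this particular fact fails already for the semidirect product $G=H\rtimes\Gamma$ of two copies of $\zp$. His paper rests on two results: the preparation theorem of its title, and the theorem on faithful modules with which it opens. In this note we prove both, in full strength and from first principles.

Write $\La(G)=\zp[[G]]$, and let $q$ be the functor from finitely generated $\La(G)$-modules to their quotient category by the pseudo-null ones. The remaining terms are recalled in section \ref{s-cf}.

\begin{bthm}[Theorem \ref{cf}; {\cite[Thm.~6.3]{ven}}]
Suppose that $\Gamma$ acts on $H$ with infinite image. If a $\La(G)$-module $M$ is finitely generated over $\La(H)$, then $q(M)$ is completely faithful and cyclic.
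\end{bthm}

The hypothesis holds for every non-abelian uniform $G$ of this shape, which is the setting of \cite[\S6]{ven}.

The shorter of the two proofs in \cite{ven} has three parts. Faithfulness is obtained by replacing an annihilating element by a polynomial and lowering its degree step by step. Pseudo-nullity is related to rank over $\La(H)$ by the dimension theory of Auslander regular rings. Cyclicity is quoted from the structure theory in \cite{css}. Lim's extension to larger groups \cite{lim} takes Venjakob's theorem as its base case. Far more general results on pseudo-nullity and on two-sided ideals are due to Schneider and Venjakob \cite{sv} and to Jones and Woods \cite{jw}, respectively.

Our argument turns on one observation. Let $h$ and $\gamma$ generate $H$ and $\Gamma$. Right multiplication by $h$ is an endomorphism of $\La(G)$ as a left module over the commutative ring $\La(H)$. The powers $\gamma^n$ are eigenvectors of it, with the distinct eigenvalues $\gamma^nh\gamma^{-n}$. On a quotient ring which is finitely generated over $\La(H)$, it satisfies a monic polynomial, and evaluating that polynomial at the eigenvalues produces elements of $\La(H)$ in the kernel. This is a form of the Dedekind--Artin independence of characters. We treat pseudo-nullity by splitting an extension by hand, as in Rees's lemma. For cyclicity we use the classical cyclic generator argument (see \cite{er}, \cite[\S2]{css}), with ranks in place of lengths.

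The second result concerns a skew power series ring $A=R[[Y;\sigma,\delta]]$ over a complete local ring $R$, which need be neither commutative nor noetherian.

\begin{bthm}[Theorem \ref{division}, Corollary \ref{preparation}; {\cite[Thm.~3.1, Cor.~3.2]{ven}}]
If $f\in A$ has finite reduced order $s$, then $A=Af\oplus\bigoplus_{i<s}RY^i$, and $f$ is uniquely a unit times a distinguished polynomial.
\end{bthm}

Venjakob follows Bourbaki, proving uniqueness of division by a double induction on coefficients and existence by a separate recursion. Another treatment of skew power series is \cite{fs}, and Woods \cite{woods} uses monomial orders to divide in iterated rings with finite residue field. The shortest argument we know is Manin's for commutative rings \cite[Ch.~5, \S2]{lang}; see also \cite{gersten,lmr}. It can be adapted to $A$. One first proves a criterion for units, in order to invert the part of $f$ of degree at least $s$. One then inverts an operator of the form $1-T$ to divide. Finally one compares orders modulo the maximal ideal to get preparation.

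We keep the middle step and remove the other two. To do so we weight the coefficients, as is customary in Grauert--Hironaka division. With a suitable weight all of $f-Y^s$ is an error term, so no part of $f$ has to be inverted beforehand, and the unit and the distinguished polynomial can be read off from $(1-T)^{-1}Y^s$. The contraction principle is thus not new; the saving comes from the weight.

The arithmetic applications in \cite{ven} and its equivalence of categories are not discussed here.

\medskip
\noindent\textsc{Convention.} Rings are associative with $1$, modules are left modules, and ideals are two-sided unless we say otherwise. Beyond the existence of the rings and of the quotient category named in the statements, we use only textbook algebra.

\section{Skew power series rings}\label{s-skew}

Let $R$ be a local ring which is separated and complete with respect to its maximal ideal $\m$. Let $\sigma$ be a ring endomorphism with $\sigma(\m)\subseteq\m$, and let $\delta$ be an additive map with
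\[
\delta(ab)=\delta(a)b+\sigma(a)\delta(b),\qquad \delta(R)\subseteq\m,\qquad \delta(\m)\subseteq\m^2 .
\]
By the product rule, $\delta(\m^k)\subseteq\m^{k+1}$ for all $k\ge0$. The ring $A=R[[Y;\sigma,\delta]]$ consists of all series $\sum_{i\ge0}a_iY^i$ with $a_i\in R$. Its multiplication is defined by
\begin{equation}\label{mult}
\begin{aligned}
Y\cdot\sum_j b_jY^j&=\sum_j\bigl(\sigma(b_{j-1})+\delta(b_j)\bigr)Y^j\qquad(b_{-1}=0),\\
\Bigl(\sum_i a_iY^i\Bigr)\cdot g&=\sum_i a_i\,(Y^ig),
\end{aligned}
\end{equation}
where the last sum converges coefficientwise.

For $a\in R$ put $v(a)=\sup\{k: a\in\m^k\}$. Given an integer $s\ge0$, define the \emph{weight} of a series by
\[
w\Bigl(\sum a_iY^i\Bigr)=\min_i\bigl((s+1)\,v(a_i)+i\bigr).
\]
Only $0$ has infinite weight. Each set $\{g:w(g)\ge n\}$ is a product of powers of $\m$, so it is a subgroup closed under coefficientwise limits. Since $R$ is complete, any series $\sum g_n$ with $w(g_n)\to\infty$ therefore converges with respect to $w$.

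\begin{lem}\label{weight}
We have $w(gg')\ge w(g)+w(g')$ for all $g,g'\in A$.
\end{lem}

\begin{proof}
Since $\sigma$ does not lower $v$ and $\delta$ raises it, \eqref{mult} gives $w(Yg')\ge w(g')+1$. Hence $w(a_iY^ig')\ge(s+1)v(a_i)+i+w(g')$. Now sum over the terms $a_iY^i$ of $g$.
\end{proof}

\begin{ex}\label{iwasawa}
Let $G=H\rtimes\Gamma$, where $H\cong\Gamma\cong\zp$ have topological generators $h$ and $\gamma$. Then $\gamma h\gamma^{-1}=h^\epsilon$ for some $\epsilon\in1+p\zp$. Put
\[
X=h-1,\quad Y=\gamma-1,\quad R=\La(H)=\zp[[X]],\quad \m=(p,X),
\]
and let $\sigma(r)=\gamma r\gamma^{-1}$ and $\delta=\sigma-\mathrm{id}$. As $G=H\times\Gamma$ as a space, $\La=\La(G)$ equals $\prod_{i\ge0}RY^i$ as a compact left $R$-module. In particular, it is $R$-torsion-free of infinite rank. We have $Yr=\sigma(r)Y+\delta(r)$, and $\delta(X)=(1+X)^\epsilon-1-X$ lies in $\m^2$. Thus $\La=R[[Y;\sigma,\delta]]$.

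If $J$ is an ideal of $R$ with $\sigma(J)=J$, then
\begin{equation}\label{stable}
\La J=J\La=\prod_{i\ge0}JY^i .
\end{equation}
Indeed, $J$ is finitely generated, which gives the second equality and shows that $J\La$ and $\La J$ are compact. So the first equality follows from $R[\gamma]J=JR[\gamma]$ by taking closures. For example, $\La X=X\La$, because the augmentation ideal $XR$ is $\sigma$-stable.
\end{ex}

\section{The Weierstrass preparation theorem}

Let $A$ be any ring as in section \ref{s-skew}. A series $f=\sum a_iY^i$ has \emph{reduced order} $s$ if $a_0,\dots,a_{s-1}\in\m$ and $a_s$ is a unit. A monic polynomial is \emph{distinguished} if all its lower coefficients lie in $\m$. We write $A_{<s}=\bigoplus_{i<s}RY^i$.

\begin{thm}\label{division}
Let $f\in A$ have reduced order $s$. Then every element of $A$ can be written as $r+uf$ for exactly one pair $r\in A_{<s}$, $u\in A$. In particular, $A=Af\oplus A_{<s}$.
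\end{thm}

\begin{proof}
Replacing $f$ by $a_s^{-1}f$, we may assume that $a_s=1$. Every non-zero term of $Y^s-f$ has its coefficient in $\m$ or has degree greater than $s$. Hence $w(Y^s-f)\ge s+1$.

Each $g\in A$ splits uniquely as $g=r+uY^s$ with $r\in A_{<s}$, and then $w(g)=\min(w(r),w(u)+s)$. Define an additive map $T$ by $Tg=u(Y^s-f)$. By Lemma \ref{weight},
\[
w(Tg)\ge w(u)+s+1\ge w(g)+1 .
\]
So $1-T$ is bijective, with inverse $\sum_{n\ge0}T^n$. But $1-T$ is the map $r+uY^s\mapsto r+uf$.
\end{proof}

\begin{cor}\label{preparation}
Such an $f$ is uniquely a product $\eta F$ of a unit $\eta\in A$ and a distinguished polynomial $F$. The degree of $F$ is $s$.
\end{cor}

\begin{proof}
Again let $a_s=1$, and write $(1-T)^{-1}Y^s=r+uY^s$, so that $uf=Y^s-r$. The element
\[
r+(u-1)Y^s=\sum_{n\ge1}T^nY^s
\]
has weight greater than $s$. Thus the coefficients of $r$ lie in $\m$, and $w(u-1)\ge1$. So $F=Y^s-r$ is distinguished, and $f=\eta F$ with $\eta=\sum_{n\ge0}(1-u)^n=u^{-1}$.

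Suppose that also $f=\eta'F'$, with $F'$ distinguished of degree $t$. Then $A_{<s}$ and $A_{<t}$ are both complements of $Af=AF'$, and one contains the other, so $s=t$. Hence $F-F'\in Af\cap A_{<s}=0$. Uniqueness of division by $F$ gives $\eta=\eta'$.
\end{proof}

\section{Faithful modules}

From now on we use the notation of Example \ref{iwasawa}, and we assume that $\epsilon$ has infinite order. The words \emph{rank} and \emph{torsion} always refer to the commutative domain $R=\zp[[X]]$. We call a $\La$-module \emph{$R$-finite} if it is finitely generated over $R$; subquotients of such modules are again $R$-finite.

\begin{lem}\label{eigen}
If an ideal $I$ of $\La$ is not contained in $\m\La$, then it contains an element of $R\setminus pR$.
\end{lem}

\begin{proof}
An element outside $\m\La$ has finite reduced order, so $\La/I$ is $R$-finite by Theorem \ref{division}. Right multiplication by $h$ is an $R$-linear endomorphism of $\La/I$. By Cayley--Hamilton, it is a root of a monic polynomial $P$ with coefficients in $R$. Applying this relation to $\gamma^n$, and using $\gamma^nh=h^{\epsilon^n}\gamma^n$, we get
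\[
P(h^{\epsilon^n})\,\gamma^n\in I,\qquad\text{hence}\qquad P(h^{\epsilon^n})\in I\cap R\qquad(n\ge0).
\]
The group elements $h^{\epsilon^n}$ are pairwise distinct in the domain $R/pR=\fp[[H]]$. So they cannot all be roots of $P$ modulo $p$.
\end{proof}

The next proof begins, as in \cite[\S4]{ven}, by dividing out powers of $p$ and $X$.

\begin{prop}\label{faithful}
Every $R$-finite $\La$-module $M$ of positive rank is faithful, that is, $\Ann_\La(M)=0$.
\end{prop}

\begin{proof}
Suppose that $f\ne0$ kills $M$. Remove from its coefficients the largest common power of $p$, and then, modulo $p$, the largest common power of $X$. This gives $f=p^a(X^bg+pg')$ with $g\notin\m\La$. The set
\[
I=\{\lambda\in\La:\ X^b\lambda\,p^aM\subseteq p^{a+1}M\}
\]
contains $g$, and it is an ideal because $X^b\La=\La X^b$. By Lemma \ref{eigen} it contains some $r\in R\setminus pR$. Localize the $R$-module $M$ at the prime $\p=pR$. There $X^br$ is a unit, so $p^aM_\p=p^{a+1}M_\p$. Nakayama's lemma gives $p^aM_\p=0$, so $M$ has rank zero, a contradiction.
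\end{proof}

\section{Modules up to pseudo-isomorphism}

A finitely generated $\La$-module $M$ is \emph{pseudo-null} if
\[
\Hom_\La(M,\La)=\Ext^1_\La(M,\La)=0 .
\]
We need only one direction of the criterion \cite[Prop.~5.4]{ven}.

\begin{prop}\label{null}
Every $R$-finite $\La$-module $M$ of rank zero is pseudo-null.
\end{prop}

\begin{proof}
As $\La$ is torsion-free, $\Hom_\La(M,\La)=0$.

We first find a non-zero $c\in R$ with $cM=0$ and $\sigma(cR)=cR$. The ideal $J=\Ann_R(M)$ is non-zero, and $\sigma(J)=J$. So its greatest common divisor $d$ in the factorial ring $R$ satisfies $\sigma(dR)=dR$. The ideal $d^{-1}J$ lies in no prime of height one, hence contains some $p^n$. Take $c=p^nd$. By \eqref{stable}, $c\La=\La c$.

Now let $0\to\La\to E\to M\to0$ be an extension. Then $cE$ is a left ideal of $\La$ containing $c\La$, and $cE/c\La$ is $R$-finite, being the image of $M$ under $e\mapsto ce$. We claim that $cE=c\La$.

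Put $J_k=\m^k+cR$, so that $\bigcap_kJ_k\La=c\La$ by Krull's intersection theorem and \eqref{stable}. If the claim fails, then for some $k$ the image $N$ of $cE\cap J_k\La$ in
\[
J_k\La/J_{k+1}\La=\prod_{i\ge0}(J_k/J_{k+1})Y^i
\]
is a non-zero $\La$-submodule. It is a subquotient of $cE/c\La$ killed by $\m$, so it is a finite set. On the other hand $\delta(J_k)\subseteq J_{k+1}$, so by \eqref{mult} the element $Y$ acts on the product above by shifting coefficients one place. For $0\ne x\in N$ the elements $Y^nx$ are therefore all distinct. This contradiction proves the claim.

Hence $E=\La\oplus\{e\in E:ce=0\}$, the sum being direct because $\La$ is torsion-free. The second summand is a $\La$-submodule because $c\La=\La c$. So the extension splits.
\end{proof}

\section{Completely faithful objects}\label{s-cf}

The pseudo-null modules form a Serre subcategory $\mathcal C$ of the category $\La$-mod of finitely generated modules (see \cite{css,ven2}). Let $q:\La\text{-mod}\to\La\text{-mod}/\mathcal C$ be the quotient functor. An object $\mathcal M$ is \emph{completely faithful} if $\Ann_\La(N)=0$ whenever $q(N)$ is isomorphic to a non-zero subquotient of $\mathcal M$. It is \emph{cyclic} if $\mathcal M\cong q(\La/L)$ for a left ideal $L$.

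\begin{lem}\label{cyclic}
Every $R$-finite $\La$-module $M$ has an element $x$ with $\rk\La x=\rk M$.
\end{lem}

\begin{proof}
We use induction on $\rk M$, taking $x=0$ in rank zero. Otherwise, let $S\subseteq M$ be a $\La$-submodule of least positive rank. The inductive hypothesis for $M/S$ gives $x\in M$ with $\rk(S+\La x)=\rk M$. Since $\La$ has infinite rank, there is a non-zero $a\in\La$ with $ax\in S$.

Choose a non-zero $r\in R$ killing the torsion of $S$. By Proposition \ref{faithful}, $ra$ does not kill $S$, so $ay$ is non-torsion for some $y\in S$. Then $ax$ or $a(x+y)$ is non-torsion. Replacing $x$ by $x+y$ if necessary, we find that $S\cap\La x$ has positive rank. By minimality its rank is that of $S$, whence $\rk\La x=\rk(S+\La x)=\rk M$.
\end{proof}

\begin{thm}\label{cf}
Let $M$ be a $\La(G)$-module which is finitely generated over $\La(H)$. Then $q(M)$ is completely faithful, and $q(M)\cong q(\La/L)$ for a non-zero left ideal $L$.
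\end{thm}

\begin{proof}
Suppose that $q(N)$ is isomorphic to a non-zero subquotient of $q(M)$, that is, to $q(M')\ne0$ for a subquotient $M'$ of $M$. By the construction of the quotient category, the isomorphism is represented by a homomorphism from a submodule of $N$ to a quotient of $M'$. Its image $N'$ is a subquotient of both $N$ and $M$, and $q(N')\cong q(M')\ne0$. So $N'$ is $R$-finite, and it has positive rank by Proposition \ref{null}. Proposition \ref{faithful} gives $\Ann_\La(N)\subseteq\Ann_\La(N')=0$.

Next take $x$ as in Lemma \ref{cyclic}, and let $L=\{\lambda\in\La:\lambda x=0\}$. By Proposition \ref{null}, $M/\La x$ is pseudo-null, so $q(M)\cong q(\La x)\cong q(\La/L)$. Finally, $L\ne0$ because $\La$ has infinite rank.
\end{proof}

\begin{rem}
The only non-abelian group $\zp\rtimes\zp$ excluded by our assumption on $\epsilon$ is the one with $p=2$ and $\epsilon=-1$. It is not uniform, and the theorem is false for it: $\gamma^2-1$ is central, and $\La/(\gamma^2-1)$ is $R$-finite but neither faithful nor pseudo-null.
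\end{rem}

\end{document}
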